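\documentclass{article}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}
\usepackage{amsthm,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\RR}{\mathbb R}
\newcommand{\ee}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cs}{\mathbf s}
\newcommand{\ct}{\mathbf t}
\newcommand{\TT}{\mathcal T}
\newcommand{\Tour}{\textnormal{\textsc{Tour}}}
\newcommand{\Reach}{\textnormal{\textsc{Reach}}}

\begin{document}

\title{Curves of Bounded Curvature in Polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A simple polygon contains a closed curve of curvature at most one exactly when it contains a unit disk.
We prove that in $\RR^3$ it is PSPACE-hard to decide whether a polyhedron contains such a curve, or a path of curvature at most one with prescribed end positions and directions, even if the polyhedron is homeomorphic to a ball.
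When an exponentially small error is tolerated, both problems are PSPACE-complete.
Among semialgebraic obstacles in $\RR^3$, the path problem is undecidable.
\end{abstract}

\section{Introduction}

A \emph{$\kappa$-path} is a $C^1$ curve, parameterized by arclength, whose derivative is $\kappa$-Lipschitz.
It may intersect itself.
A \emph{configuration} is a pair $(p,v)$ of a point and a unit vector, called the \emph{heading}.
A path is \emph{closed} if it has positive length and ends in the configuration in which it starts.

The Pestov--Ionin theorem~\cite{PI} says that a Jordan curve of curvature at most one surrounds a unit disk.
This remains true if the curve has a single corner~\cite{ACMV}.
Since every closed path contains a simple loop, we get the following criterion.

\begin{observation}\label{obs:plane}
A simple polygon contains a closed $1$-path if and only if it contains a unit disk.
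\end{observation}

Aamand, Abrahamsen, and Thorup~\cite{AAT} extended the Pestov--Ionin theorem to curves of bounded convex curvature.
They pointed to its use in robot motion planning and machining, and asked what happens in higher dimensions.
Their question is about hypersurfaces.
We take up its counterpart for curves, which is the one that arises in motion planning.

A \emph{polyhedron} is a finite union of compact convex polytopes in $\RR^3$ with rational vertices.
We consider two problems about a polyhedron $P$.
\begin{itemize}
\item \Tour: Does $P$ contain a closed $1$-path?
\item \Reach: Given configurations $\cs$ and $\ct$, each specified by a rational point and a rational direction, does $P$ contain a $1$-path from $\cs$ to $\ct$?
\end{itemize}
In the \emph{tolerant} versions, the input also includes a rational $\ee\in(0,1)$, written in binary.
An algorithm must accept if the required path exists.
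It must reject if the $\ee$-neighborhood of $P$ contains no $(1+\ee)$-path that is closed or, respectively, starts within $\ee$ of $\cs$ and ends within $\ee$ of $\ct$.
Otherwise either answer is allowed.
Our main result is the following.

\begin{theorem}\label{MAINTHM}
The problems \Tour{} and \Reach{} are PSPACE-hard, and their tolerant versions are PSPACE-complete.
This holds even when $P$ is homeomorphic to a ball.
\end{theorem}

The hardness does not come from paths that graze the boundary.
In the positive instances that we construct, there is a $(1-\ee)$-path that keeps distance $\ee$ from $\partial P$.

If the obstacles may be curved and an exact answer is required, there is no algorithm at all.

\begin{theorem}\label{UNDEC}
There are a compact semialgebraic set $P\subset\RR^3$, defined over $\mathbb Q$, and a configuration $\ct$ such that it is undecidable whether $P$ contains a $1$-path from a given rational configuration to $\ct$.
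\end{theorem}

The set in Theorem~\ref{UNDEC} is a branched surface, so its passages have width zero.
We do not know whether the exact problem is decidable for polyhedra; see Section~\ref{sec:open}.

\subsection{Related work}

Shortest $1$-paths in the absence of obstacles were described by Dubins~\cite{Dubins} in the plane and by Sussmann~\cite{Sussmann} in space.
Fortune and Wilfong~\cite{FW} showed that the planar version of \Reach{} is decidable in exponential time and space.
Backer and Kirkpatrick~\cite{BK} find a planar path in time polynomial in the input size and in the number of pieces of the simplest solution.
For convex polygons there are polynomial algorithms~\cite{ABLRSW,ACMV}, which rely on the Pestov--Ionin theorem.
In space, approximation algorithms for robust paths have been obtained by discretization~\cite{RW2}, with running times polynomial in $1/\ee$.

Boissonnat et al.~\cite{BCDRY} asked which settings of curvature-constrained motion planning admit efficient algorithms and which are hard.
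The hardness results known to us concern paths with an extra property.
In the plane, it is NP-hard to find a \emph{shortest} $1$-path~\cite{RW1} and to decide whether there is a $1$-path \emph{without self-intersections}~\cite{KKP}.
In space, shortest paths are NP-hard even without a curvature bound~\cite{CR}.
We know of no earlier hardness result for the mere existence of a $1$-path in $\RR^3$.
The classical PSPACE-hardness of motion planning~\cite{Reif} uses an unbounded number of degrees of freedom, whereas a configuration has only five.

We borrow several ideas.
Storing many bits in the position at which a path crosses a thin slit goes back to Canny and Reif~\cite{CR}, and Reif, Tygar, and Yoshida~\cite{RTY} used positions of rays to show that ray tracing is undecidable.
Our reduction starts from a theorem of Fearnley and Jurdzi\'nski~\cite{FJ} on bounded counters.
The simulation of a counter machine by rational maps of one variable follows Kurganskyy, Potapov, and Sancho-Caparrini~\cite{KPS}.
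Lemma~\ref{chainLemma} is a variant of known approximations by curves of constant curvature~\cite{Ghomi}.

\section{Application to Motion Planning}

A $1$-path in space is the simplest model of an aircraft, an underwater vehicle, a steerable needle, or a drill, each of which moves forward with a limited turning radius.
Before optimizing a route, one needs to know whether there is any.

Theorem~\ref{MAINTHM} has two consequences for this task.
First, the dependence on $1/\ee$ in discretization algorithms cannot be improved to a polynomial in $\log(1/\ee)$ and the input size, unless $\mathrm P=\mathrm{PSPACE}$.
Under the same assumption, the largest feasible turning radius cannot be computed to a prescribed number of bits in polynomial time.
Second, unless $\mathrm{NP}=\mathrm{PSPACE}$, neither the existence nor the absence of a route has a short certificate that can be checked efficiently.
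In particular, nothing in space plays the role of the disk in Observation~\ref{obs:plane}.

Theorem~\ref{UNDEC} shows that reductions to the first-order theory of the reals, such as the one in~\cite{FW}, cannot be extended to curved obstacles in space.

\section{Proving Theorem~\ref{MAINTHM}}

A path, unlike a ray of light, can steer, so information stored in its position is easily forged.
We prevent this by keeping the path close to a track made of arcs of unit circles.
Near an arc, the center of the circle on which the path is turning has two coordinates.
One will store a counter.
The other is a \emph{debt}, which grows whenever the path turns less than it can, and any tampering with the counter incurs a proportional debt.
The key point is that a slanted slit can pass both coordinates from one arc to the next, provided that the arcs lie in different planes.

A \emph{chain} is a $C^1$ concatenation of arcs of unit circles.
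The \emph{normal} at a point of an arc is the unit vector toward its center.
A \emph{track} is an embedded directed graph whose edges are $1$-paths, with the following properties.
At each node, at most two edges enter and at most two leave, all with the same heading.
Two edges that both enter or both leave a node separate quadratically: at a small distance $u$ from the node, they are $\Omega(u^2)$ apart.
We need two facts about chains and tracks, which are proved in Appendix~\ref{sec:appen}.

\begin{lemma}\label{chainLemma}
Let $\gamma_z:[0,1]\to\RR^3$ be a family of regular curves, polynomial in the curve parameter and in $z\in\RR^2$, with algebraic coefficients.
Suppose that $\gamma_0$ has curvature $\kappa\in(0,1)$ everywhere, with principal normal $N$ and binormal $B$.
For every large $i$, there is a semialgebraic family of chains $\Gamma_z$, smooth in $z$ near $0$, where $\Gamma_z$ consists of $3i$ arcs of length $O(1/i)$ and has the same end configurations as $\gamma_z$.
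As $i\to\infty$, the following hold uniformly at $z=0$:
\begin{enumerate}
\item the points and headings of $\Gamma_0$ converge to those of $\gamma_0$, and $\partial_z\Gamma_z$ converges to $\partial_z\gamma_z$;
\item the normals of the arcs are $\kappa N\pm\sqrt{1-\kappa^2}\,B+o(1)$, with alternating signs.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{followLemma}
Let $\mu$ be small, and consider a $1$-path of length at least $1$ that stays within distance $\mu$ of a track.
After reversal if necessary, the path follows a directed walk in the track, with an error of $O(\sqrt\mu)$ in the heading.
The constants depend only on the local geometry of the track.
\end{lemma}

We now define the two coordinates.
Let $A$ be a directed arc of a unit circle, with length $a\leq 1/20$, center $o$, and binormal $B$.
Let $T_A$ and $N_A=B\times T_A$ be the heading and the normal at its midpoint, and let $\pi$ be the orthogonal projection onto $B^\perp$.
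For a configuration $(p,v)$ near $A$, write $v=V\cos\zeta+B\sin\zeta$, where $V\perp B$ is a unit vector, and put
\[
\ell(p,v)=\pi(p-o)+B\times V .
\]
This is the displacement from $o$ of the center of the turning circle of the projected configuration, so it vanishes along $A$.
Each arc will be given a \emph{weight} $\rho>0$.
The \emph{debt} $E$ and the \emph{value} $Z$ of $(p,v)$ with respect to $A$ are
\[
E=\frac{\rho}{\cos(a/2)}\ip{\ell}{T_A}\quad\text{and}\quad Z=\rho\cos(a/2)\ip{\ell}{N_A}.
\]
The next lemma shows that a change of $\ell$ has to be paid for.

\begin{lemma}\label{debtLemma}
Let $0\leq\sigma<1$.
Consider a $(1-\sigma)$-path of length $L\leq 1/10$ along which $\cos\zeta\geq 0.9$ and $\ip{V}{T_A}\geq 0.9$.
Let $\zeta_0$ be the initial value of $\zeta$, and let $\Delta\ell$ be the change of $\ell$.
Then there is a number $D\geq\sigma L$ such that
\[
\ip{\Delta\ell}{T_A}\geq D/2-\zeta_0^2\quad\text{and}\quad \|\Delta\ell\|\leq 2D+\zeta_0^2 .
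\]
\end{lemma}

\begin{proof}
Let $b=\ip{v'}{B\times V}$ and $D=\int(1-b)$.
As $b^2+\zeta'^2=\|v'\|^2\leq(1-\sigma)^2$, we have $D\geq\sigma L$ and $\zeta'^2\leq 2(1-b)$.
The Cauchy--Schwarz inequality gives $(\zeta-\zeta_0)^2\leq 2LD$, and hence
\[
\int\sin^2\zeta\leq 2L\zeta_0^2+4L^2D\leq \zeta_0^2/5+D/25 .
\]
The vector $V$ rotates about $B$ at rate $b/\cos\zeta$, so
\[
\ell'=\Big(\cos\zeta-\frac b{\cos\zeta}\Big)V=\frac{(1-b)-\sin^2\zeta}{\cos\zeta}\,V .
\]
Both inequalities follow by integration.
\end{proof}

Conversely, a small debt pays for much larger movements out of the plane of the arc.

\begin{lemma}\label{steerLemma}
Let $\delta$ be small, and consider two configurations within $\delta$ of the first and the last configuration of $A$, respectively.
Suppose that $\ell$ at the second exceeds $\ell$ at the first by $\alpha T_A+O(\delta^2)$, where $0\leq\alpha\leq\delta$.
Then they are joined by a path of curvature at most $1-\alpha/a+O(\delta^2)$ whose points and headings are within $O(\delta)$ of those of $A$.
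\end{lemma}

\begin{proof}
Parameterize the circle of $A$ by arclength $u$, with heading $\tau(u)$ and normal $N(u)$.
We look for a curve
\[
A(u)+Y(u)N(u)+W(u)B,\qquad u_0\leq u\leq u_1 .
\]
The two configurations prescribe $u_0=O(\delta)$, $u_1=a+O(\delta)$, and end values of size $O(\delta)$ for $Y,Y',W,W'$.
If $Y$ and $W$ are $O(\delta)$ in the $C^2$ norm, the curvature is $1+Y+Y''+O(\delta^2)$, and $\ell=YN-Y'\tau+O(\delta^2)$.

Let $W$ be the cubic polynomial with the required end values.
Let $Y$ solve $Y''+Y=-f$ with the required initial values.
Since $(YN-Y'\tau)'=f\tau$, the final values are correct precisely when $\int f\tau$ equals a prescribed vector of the form $\alpha T_A+O(\delta^2)$.
Now $\int\tau=2\sin(a/2)T_A+O(\delta)$, and the map $r\mapsto\int\ip r\tau\tau$ is positive definite on $B^\perp$.
We may therefore take $f=\alpha/(2\sin(a/2))+\ip r\tau$ with $r=O(\delta^2)$.
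\end{proof}

We next describe the slit between two arcs.
Primes refer to the second arc.

\begin{lemma}\label{slitLemma}
Let the arc $A$ end and the arc $A'$ begin in the configuration $(q,\tau)$.
Suppose that their normals $N,N'$ at $q$ are not parallel, and that $\rho\neq\rho'$.
Let $m\perp\tau$ be the unit vector for which $g:=\rho\ip mN=\rho'\ip m{N'}>0$, and put
\[
e=m+\frac{g\,(\tan(a/2)+\tan(a'/2))}{\rho-\rho'}\,\tau\quad\text{and}\quad\beta=\frac{\sin a+\sin a'}2 .
\]
For $\theta\in\RR$, there is a vector $d$, depending linearly on $\theta$, with the following property.
If $|\theta|,|x|,|y|\leq\delta$, then every configuration of the form
\begin{align}\label{onSlit}
p=q+d+xe+O(\delta^2),\qquad v=\tau+ym+O(\delta^2)
\end{align}
satisfies, up to errors of $O(\delta^2)$,
\begin{align}\label{transfer}
E'=E,\qquad Z'=Z+\theta-\beta E,\qquad gx+\rho\ip dN=Z-\tfrac12E\sin a .
\end{align}
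Up to the same error, $(E,Z)$ is an invertible affine function of $(x,y)$.
\end{lemma}

\begin{proof}
The vector $m$ exists: take it orthogonal to $\rho'N'-\rho N$, and note that it cannot be orthogonal to both $N$ and $N'$.
We omit terms of order $\delta^2$.
With $\Delta=p-q$, we have $\ell=X\tau+YN$, where
\[
X=\ip\Delta\tau-y\ip mN\quad\text{and}\quad Y=\ip\Delta N ,
\]
and likewise for $A'$.
As $\ip mN\neq0$, the last assertion follows.
Expressing the frames at the midpoints of the arcs in terms of the frames at $q$, we get
\begin{align*}
E&=\rho\,(X-Y\tan(a/2)), & Z&=\rho Y+\tfrac12E\sin a,\\
E'&=\rho'(X'+Y'\tan(a'/2)), & Z'&=\rho'Y'-\tfrac12E'\sin a' .
\end{align*}
By the choice of $m$, the variable $y$ cancels in $E'-E$, so that
\begin{align*}
E'-E&=(\rho'-\rho)\ip\Delta\tau+\rho\ip\Delta N\tan(a/2)+\rho'\ip\Delta{N'}\tan(a'/2),\\
\rho'Y'-\rho Y&=\ip\Delta{\rho'N'-\rho N}.
\end{align*}
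These two linear forms in $\Delta$ both vanish at $e$.
They are independent, since the second is nonzero and vanishes at $\tau$, whereas the first does not vanish at $\tau$.
Choose $d$ so that they take the values $0$ and $\theta$ at $d$.
Then~\eqref{transfer} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MAINTHM}]
We first treat membership in PSPACE.
Let $h$ be a small constant multiple of $\ee$.
Sample a $1$-path in $P$ at equal steps of length $h+O(h^2)$, and round the samples to the grid $h^3\mathbb Z^3$.
This gives points $p_j$ within distance $h$ of $P$ such that, for an absolute constant $C$,
\[
\big|\,\|p_{j+1}-p_j\|-h\,\big|\leq Ch^2\quad\text{and}\quad\|p_{j+1}-2p_j+p_{j-1}\|\leq h^2+Ch^3 .
\]
The sequence is cyclic for \Tour.
For \Reach, its first and last steps match $\cs$ and $\ct$ up to $Ch$; if $\cs$ lies in $P$ and is $Ch$-close to $\ct$, we accept at once.
Conversely, given such a sequence, consider the quadratic B-spline with control points $p_j$ and knot spacing $h$.
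It has speed $1+O(h)$ and acceleration at most $1+O(h)$, so its curvature is at most $1+O(h)$.
It stays within $O(h)$ of $P$, and it is closed or has the right ends up to $O(h)$.
A nondeterministic machine can guess the sequence while storing a constant number of points, and Savitch's theorem completes the argument.

For hardness we use the following problem.
Given are a directed graph with integer edge labels, a source, a sink, and a bound $M\geq1$, with all numbers in binary.
A counter starts at $0$, and traversing an edge adds its label.
A walk from the source to the sink is \emph{accepting} if the counter stays in $[0,M]$ and ends at $0$.
Deciding whether there is an accepting walk is PSPACE-complete~\cite{FJ}.
(The interval guards allowed in~\cite{FJ} are simulated by adding a constant and then subtracting it.)
We may assume that all labels lie in $[-M,M]$ and that the source and the sink are incident with one edge each.
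We may also assume that every other node is a \emph{fork}, with one entering and two leaving edges, or a \emph{merge}, with two entering and one leaving edge.
We add a \emph{return edge} from the sink to the source.

\medskip
\textbf{The track.}
Draw the graph on a square grid of polynomial size, so that each square contains at most one node, bend, straight piece, or crossing.
We replace the squares by translates of finitely many large three-dimensional tiles.

A fork is made of three short arcs of equal length.
If the entering arc has normal $N$ and binormal $B$ at the node, then the leaving arcs have normals $(N\pm\sqrt3B)/2$ there.
A merge is a reversed fork.
We also place a standard short arc after the source, before the sink, and wherever an edge other than the return edge passes between tiles.
Within a tile, we join these arcs as the drawing prescribes by disjoint curves of curvature in $(0,1)$, matching headings and normals at the ends.
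This is possible in a large tile, as a generic space curve has nonzero curvature.
We then replace each of these curves by a chain, using Lemma~\ref{chainLemma} with a constant family.
The return edge is made of curves of curvature at most $1/2$.

The result is a track $\TT$ with finitely many local shapes, which we may take to have algebraic data.
Outside the return edge, it consists of arcs of length at most $1/20$, and consecutive arcs have nonparallel normals where they meet.
We call these meeting points \emph{stations}.
At a fork or merge, give the single arc weight $1$ and the two other arcs weight $2$.
Give the remaining arcs of each edge the weights $3$ and $4$ alternately.
Lemma~\ref{slitLemma} then applies at every station.
At a fork or merge it gives $m=N$ and the same $g$ and $e$ for both branches.

Let $R$ be $M+1$ times the number of arcs.
If there is an accepting walk, there is one that uses at most $R$ arcs.
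Let $C_0$ be a constant, chosen after all others, and let $w$ be the largest power of $1/16$ with $w^{1/4}\leq 1/(C_0RM)$.
Put
\[
\eta=w^{3/2},\qquad\sigma=w^{7/4},\qquad\ee=w^5 .
\]
The counter value $j$ will be represented by $Z\approx jw/M$.
On each edge, with label $j$ say, choose one station in the interior of the edge and let $\theta=jw/M$ there.
At all other stations, let $\theta=0$.
Choose a configuration $\cs$ within $O(\eta)$ of the start of the first arc, with $(E,Z)=(-\eta,0)$.
Choose $\ct$ within $O(\eta)$ of the end of the last arc, with $(E,Z)=(\eta,0)$.

\medskip
\textbf{The polyhedron.}
Perturb the standard triangulation of $\mathbb Z^3$ periodically, with a sufficiently large period, so that no two adjacent edges are collinear and no two triangles sharing an edge are coplanar.
We also arrange that no triangle is parallel to any of the finitely many headings of $\TT$ at the stations, the source, and the sink.
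The union of the triangles contains no line.
Indeed, a line cannot consist of edges, and if it runs through the interior of a triangle, then it leaves that triangle through the interior of an edge, beyond which it cannot continue.
By periodicity and compactness, there is a constant $C$ such that every segment of length $C$ has a point at distance at least $1/C$ from all triangles.

Scale the triangulation by a small constant $\mu$.
Take a set of tetrahedra that includes all those within distance $\mu$ of $\TT$ and none at distance more than $2\mu$.
Let $P_0$ be their union together with the bounded components of its complement.
As $\TT$ is locally covered by two curves, $P_0$ lies within $O(\mu)$ of $\TT$.

At a station, use the coordinates $(x,h,u)$ given by $p=q+d+xe+h\,(\tau\times m)+u\tau$.
Consider the rectangle
\begin{align}\label{window}
F=\Big\{(x,h):\ |h|\leq w^4\ \text{ and }\ -\frac w{2M}\leq gx+\rho\ip dN\leq w+\frac w{2M}\Big\}.
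\end{align}
For $u_0=0$ and for $u_0=w^2$, remove from $P_0$ the points near the station for which the $L_\infty$ distance from $(x,h)$ to $F$ exceeds $|u-u_0|$.
These points lie within $O(\mu)$ of $q$.
A path can now pass the station only through the two \emph{windows} $F\times\{u_0\}$.
At $\cs$ and at $\ct$ we similarly make two square windows of side $2w^4$, at distance $w^2$ from each other and centered on the tangent line of the configuration, the first at its point.
Round the defining planes, as well as $\cs$ and $\ct$, to precision $w^6$, and call the resulting polyhedron $P_1$.
Its complement is connected.

To obtain a ball, take a union $Q$ of polynomially many tetrahedra that is a piecewise linear ball containing $P_1$ in its interior.
Subdivide each tetrahedron that was cut above by the boundedly many planes used to cut it.
Remove the three-dimensional cells outside $P_1$ one at a time, starting from the outside, each together with an open two-dimensional face through which it is reached.
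This collapses $Q$ onto a complex consisting of $P_1$ and cells of dimension at most two.
Let $P$ be a regular neighborhood of this complex within distance $\ee$ of it, for instance a thin derived neighborhood.
Since the ball $Q$ collapses onto the complex, $P$ is a ball~\cite[Chapter~3]{RS}.
The whole construction takes polynomial time.

\begin{claim}\label{yesClaim}
If there is an accepting walk, then $P$ contains a closed $(1-3\sigma)$-path through $\cs$ and $\ct$ with distance $\Omega(w^4)$ from $\partial P$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{yesClaim}]
Take an accepting walk with $r\leq R$ arcs, and number its stations $1,\dots,r-1$.
Let $\bar\imath$ be the mean of these numbers, weighted by the constants $\beta_i$ of Lemma~\ref{slitLemma}.
Put
\[
E_0=-\eta,\qquad E_i=\frac{\eta\,(i-\bar\imath)}{2r}\quad(0<i<r),\qquad E_r=\eta .
\]
Then $\eta/(2R)\leq E_{i+1}-E_i\leq 2\eta$ and $\sum_{0<i<r}\beta_iE_i=0$.
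Define $Z_1=0$ and $Z_{i+1}=Z_i+\theta_i-\beta_iE_i$.
Then $Z_r=0$, and $Z_i$ differs by $O(R\eta)<w/(4M)$ from $w/M$ times the counter on the $i$th arc.

At the $i$th station, choose the configuration with $p=q+d+xe$ and $v$ parallel to $\tau+ym$ for which the affine function in Lemma~\ref{slitLemma} takes the value $(E_i,Z_i)$.
By~\eqref{transfer}, the value does not change along any arc, and the debt increases by at least $\eta/(2R)$, both up to $O(w^2)$.
Lemma~\ref{steerLemma}, with $\delta=O(w)$, joins consecutive configurations by paths of curvature at most $1-\Omega(\eta/R)+O(w^2)\leq1-3\sigma$.
A perturbation of the return edge leads from $\ct$ back to $\cs$.

The path stays within $O(w)$ of $\TT$.
Between two paired windows, it deviates from its tangent line by at most $(1/2+o(1))w^4$.
By the last equation in~\eqref{transfer}, it thus passes all windows with a margin of $\Omega(w^4)$.
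Its slopes with respect to $u$ are small near the windows, so it avoids the removed regions with such a margin too.
\end{proof}

\begin{claim}\label{noClaim}
Suppose that the $2\ee$-neighborhood of $P$ contains a $(1-\sigma)$-path that is closed, or that starts within $2\ee$ of $\cs$ and ends within $2\ee$ of $\ct$.
Then there is an accepting walk.
\end{claim}

\begin{proof}[Proof of Claim~\ref{noClaim}]
A subpath of length $C\mu$ lies within $C^2\mu^2$ of a segment, so it cannot stay within $O(\ee)$ of the triangles.
Hence the path stays within $O(\mu)$ of $\TT$.
By Lemma~\ref{followLemma}, we may assume that it follows a directed walk in $\TT$, with an error of $O(\sqrt\mu)$ in the heading.
Near a window, it is therefore uniformly transversal to all two-dimensional cells, and it spends a length of only $O(\ee)$ within $3\ee$ of each.
Only boundedly many cells are nearby, so the path stays within $O(\ee)$ of $P_1$ there, and it passes every window on its way up to an error of $O(\ee)$.

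Consider the configuration $(p,v)$ in which the path crosses the plane $u=0$ at a station.
The two windows give $x=O(w)$, $h=O(w^4)$, and $\ip v{\tau\times m}=O(w^2)$.
Thus $v=\tau+ym+O(y^2+w^2)$ with $y=O(\sqrt\mu)$.
In the same way, the path passes the source and the sink in configurations within $O(w^2)$ of $\cs$ and $\ct$.
If the path is closed and avoids the return edge, we keep it.
Otherwise, we pass to a subpath that avoids the return edge, starts within $O(w^2)$ of $\cs$, and ends within $O(w^2)$ of $\ct$.

We show that $y=O(w)$ at every station.
A $1$-path $\gamma$ of length at most $\pi$ does not enter an open unit ball tangent to it at its start.
Indeed, if $c$ is the center of the ball, then $f=(\|\gamma-c\|^2-1)/2$ satisfies $f''\geq1-\|\gamma-c\|\geq-f$ and $f(0)=f'(0)=0$, so $f\geq0$ on $[0,\pi]$.
One of the unit balls tangent to $(p,v)$ has center $o'-y\ip m{N'}\tau+O(w+y^2)$.
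The path goes on to a point within $O(w)$ of the end $o'-N'\cos a'+\tau\sin a'$ of the next arc.
The squared distance between these two points is
\[
1+2y\ip m{N'}\sin a'+O(w+y^2),
\]
so $y\geq-O(w+y^2)$.
The same argument for the reversed path and the previous arc gives $y\leq O(w+y^2)$, because $\ip mN$ is also positive.
As $\mu$ is small, $y=O(w)$.

So~\eqref{onSlit} holds at every station with $\delta=O(w)$, and $\zeta_0=O(w)$ at the start of every arc.
Let $D_i=\Omega(\sigma)$ be the number given by Lemma~\ref{debtLemma} for the $i$th arc traversed.
Since $w^2=w^{1/4}\sigma$, all errors of size $O(w^2)$ are negligible compared with $D_i$.
Over the $i$th arc and the station that follows it, if any, Lemmas~\ref{debtLemma} and~\ref{slitLemma} therefore give
\begin{align}\label{step}
\Delta E\geq c_0D_i\quad\text{and}\quad|\Delta Z-\theta_i|=O(D_i+|E|),
\end{align}
where $c_0>0$ is a constant.
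The debt strictly increases, so the path is not closed.

The debt thus runs from $-\eta+O(w^2)$ to $\eta+O(w^2)$.
It follows that $|E|=O(\eta)$ throughout, that $\sum D_i=O(\eta)$, and that only $O(\eta/\sigma)$ arcs are traversed.
Summing~\eqref{step}, we see that $Z$ always differs from $w/M$ times the counter of the walk by
\[
O(\eta+\eta^2/\sigma)=O(w^{5/4})<w/(4M).
\]
The counter is an integer, so~\eqref{transfer} and~\eqref{window} force it to lie in $[0,M]$ at every station.
At $\ct$ we have $Z=0$, so the counter ends at $0$.
\end{proof}

Finally, scale $P$, $\cs$, and $\ct$ by the factor $1-2\sigma$.
By Claim~\ref{yesClaim}, an accepting walk gives a closed $(1-\ee)$-path through $\cs$ and $\ct$ at distance at least $\ee$ from $\partial P$.
By Claim~\ref{noClaim}, both tolerant problems must be rejected if there is no accepting walk.
The same instances show that the exact problems are hard.
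\end{proof}

\section{Proving Theorem~\ref{UNDEC}}

The errors of order $w^2$ limit the construction above to polynomially many bits.
With curved obstacles we can remove these errors, by letting the free space be the union of the intended paths.
The role of the debt is then played by an angle.

\begin{lemma}\label{angleLemma}
Let $\Gamma(x,u)$ be a smooth embedding of a compact rectangle.
Suppose that each \emph{leaf} $u\mapsto\Gamma(x,u)$ is an arc of a unit circle whose normal has positive inner product with $\partial_x\Gamma$.
For a $1$-path in this surface, let $\varphi$ be the angle from the leaf to the path, counted positively toward $\partial_x\Gamma$, and suppose that $|\varphi|<\pi/2$.
Then each of the inequalities $\varphi\leq0$ and $\varphi<0$, once true, remains true along the path.
\end{lemma}

\begin{proof}
Let $k_g$ and $k_n$ be the geodesic and the normal curvature of the leaf through the current point.
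By assumption, $k_g=\sqrt{1-k_n^2}>0$.
The path has geodesic curvature $\varphi'+k_g+O(|\varphi|)$ and normal curvature $k_n+O(|\varphi|)$.
The sum of their squares is at most $1$.
As $k_g$ is bounded away from $0$, it follows that $\varphi'\leq C|\varphi|$ almost everywhere, for a constant $C$.
Gr\"onwall's inequality gives both assertions.
\end{proof}

A \emph{register machine} is a finite directed graph in which each edge carries a compact interval $I\subset[0,2]$ and a rational function $g:I\to[0,2]$ with $g'>0$, both defined over $\mathbb Q$.
The edge may be traversed when the register holds a number $x\in I$, which is then replaced by $g(x)$.

\begin{lemma}\label{machineLemma}
There is a register machine, with a source and a sink, for which it is undecidable whether a run starting at the source with $x=1/n$, for a given positive integer $n$, can reach the sink with $x=1$.
\end{lemma}

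\begin{proof}
Take a two-counter machine with an undecidable halting problem~\cite{Minsky} that empties its counters before halting.
Represent the counters $i,j$ by $x=1/n$, where $n=2^i3^j$.
For $k\in\{2,3\}$, increments and decrements are the maps $x/k$ on $[0,1]$ and $kx$ on $[0,1/k]$.
It remains to test whether $k$ divides $n$ without losing $n$.

First apply $x/(1-x^2/2)$ on $[0,1]$, after which $1/x=n-1/(2n)$.
Next comes a loop carrying $x/(1-kx)$ on $[0,2/(2k+1)]$, which subtracts $k$ from $1/x$.
For each $r\in\{1,\dots,k\}$, the loop has an exit carrying $2(r-1/x)$ on $[1/r,2/(2r-1)]$.
After $l$ rounds, this exit is available exactly when $n-lk=r$, and it restores $x=1/n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{UNDEC}]
Take the machine of Lemma~\ref{machineLemma}.
By adding edges that carry the identity on $[0,2]$, we may assume that at most two edges enter and at most two leave each node, and that the source and the sink are each incident with just one edge, of this kind.
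Place the nodes at rational points far apart, and let $(\tau,N,B)$ be the standard basis.

Represent each edge by a polynomial curve $\gamma:[0,1]\to\RR^3$ of curvature $\kappa\in(0,1)$, so that the curves form a track.
At both ends we require heading $\tau$, curvature $0.9$, and principal normal $(N\pm B)/\sqrt2$, with opposite signs for two edges that both enter or both leave a node.
The two limiting normals in Lemma~\ref{chainLemma} make the angle $\arccos\kappa$ with the principal normal, and $\arccos0.9<\pi/4$.
Near an end, both thus have a positive $N$-component and a $B$-component of the chosen sign.
Everywhere, both have positive inner product with the principal normal.
By a partition of unity and polynomial approximation, there is a polynomial vector field $U$ along $\gamma$ that has positive inner product with both limiting normals, and that satisfies $U=N$ and $U'=0$ at the ends.

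Put $\chi(u)=3u^2-2u^3$, and apply Lemma~\ref{chainLemma} to the family
\[
\gamma_{(z_0,z_1)}=\gamma+\big((1-\chi)z_0+\chi z_1\big)U .
\]
If the edge carries $g:I\to[0,2]$, define its \emph{strip} by
\[
\Gamma(x,u)=\Gamma_{(wx,\,wg(x))}(u),\qquad x\in I,\quad u\in[0,1].
\]
Here we first choose the number of arcs large and then the rational number $w>0$ small.
For an edge from $q$ to $q'$, the leaf with parameter $x$ is a chain from $(q+wxN,\tau)$ to $(q'+wg(x)N,\tau)$.
The vector $\partial_x\Gamma/w$ is as close as we like to $(1-\chi+\chi g'(x))U$.
It is therefore bounded, and its inner product with the normal of the leaf is at least a positive constant.

Each strip is embedded.
Indeed, suppose that $\Gamma(x,u)=\Gamma(x',u')$ with $x<x'$.
The leaves are $C^1$-close to the embedded curve $\gamma$, so $|u-u'|=O(w(x'-x))$.
In the direction of the normal at $\Gamma(x,u)$, the vector $\Gamma(x',u')-\Gamma(x,u')$ has component $\Omega(w(x'-x))$.
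The same vector equals $\Gamma(x,u)-\Gamma(x,u')$, whose component is $O(|u-u'|^2)$, a contradiction.
Moreover, different strips meet only on the segments $q+[0,2w]N$ at the nodes.
Near a node, entering and leaving strips are separated by the plane through $q$ orthogonal to $\tau$.
Two strips of the same kind are separated by the plane through $q$ orthogonal to $B$, by the signs of their normals.

Let $P$ be the union of the strips.
It is compact and semialgebraic with algebraic coefficients, and hence definable over $\mathbb Q$.
Let $\cs_n=(q_0+(w/n)N,\tau)$ and $\ct=(q_1+wN,\tau)$, where $q_0$ is the source and $q_1$ is the sink.
A run as in Lemma~\ref{machineLemma} gives a concatenation of leaves, which is a $1$-path in $P$ from $\cs_n$ to $\ct$.

Conversely, consider any $1$-path in $P$ from $\cs_n$ to $\ct$.
It stays within $O(w)$ of the track formed by the chains $\Gamma_0$.
By Lemma~\ref{followLemma}, its angle $\varphi$ with the leaves is $O(\sqrt w)$.
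Each strip is divided into smooth patches, one for each arc of the chain, and the path crosses the dividing curves transversally in the forward direction.
Along such a curve, consecutive patches have the same tangent plane, the same leaf direction, and the same side of increasing $x$.
This also holds at the nodes, because $g'>0$.
Hence $\varphi$ is continuous along the entire path.
It starts at $0$, so $\varphi\leq0$ throughout by Lemma~\ref{angleLemma}.
It ends at $0$, so by the same lemma it is never negative.
The path therefore follows the leaves and describes a run from $1/n$ at the source to $1$ at the sink.
The theorem now follows from Lemma~\ref{machineLemma}.
\end{proof}

\section{Open problems}\label{sec:open}

\subsection{Is exact reachability in a polyhedron decidable?}
For the exact problem, Theorem~\ref{MAINTHM} gives only a lower bound.
Straight slits transfer the debt correctly to first order, while the proof of Theorem~\ref{UNDEC} needs a continuum of paths along which no debt is gained or lost at all.
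Can polyhedra store an unbounded amount of information, or does the decidability result of Fortune and Wilfong extend to them?

\subsection{Are passages of width zero necessary?}
The discretization in the proof of Theorem~\ref{MAINTHM} also solves the tolerant problem for compact semialgebraic sets, so undecidability has to involve paths without slack.
Such paths might still be forced by obstacles that do not touch each other.
Does Theorem~\ref{UNDEC} hold with $P$ a three-dimensional manifold with boundary?

\appendix

\section{Appendix}\label{sec:appen}

We prove the two lemmas on chains and tracks.

\begin{proof}[Proof of Lemma~\ref{chainLemma}]
Divide $[0,1]$ into $i$ equal intervals.
We replace each of the corresponding pieces of $\gamma_z$ by three arcs.
Write the piece as a graph over a segment of length $h=O(1/i)$ of its initial tangent line, in the form
\[
u\mapsto(hu,\,h^2Y(u)),\qquad 0\leq u\leq 1,
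\]
where $Y$ takes values in the normal plane and $Y(0)=Y'(0)=0$.
The end data $Y(1),Y'(1)$ depend smoothly on $z$, on the starting parameter, and on $1/i$, also at $1/i=0$.
At $z=0$ and $1/i=0$, they are those of the solution of $Y''=\kappa N$.

In the same coordinates, a chain of three arcs with the given initial configuration is determined by its two switching abscissae $u_1<u_2$ and by three angles $\psi_1,\psi_2,\psi_3$ specifying its normals.
Its end data depend smoothly on these parameters and on $h$.
At $h=0$, the chain becomes a function for which $Y''$ is a constant unit vector on each of the three intervals.
Put $N_\pm=\kappa N\pm\sqrt{1-\kappa^2}\,B$, and take the unit vectors $N_+,N_-,N_+$ with $u_1=1/4$ and $u_2=3/4$.
The moments $(\int Y'',\int uY'')$, which determine the end data, are then $(\kappa N,\kappa N/2)$, as required.

The derivatives of the moments with respect to $u_1,u_2,\psi_1,\psi_3$ are nonzero multiples of
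\[
(B,\tfrac14B),\qquad(B,\tfrac34B),\qquad(N_+^\perp,\tfrac18N_+^\perp),\qquad(N_+^\perp,\tfrac78N_+^\perp),
\]
where $N_+^\perp$ is $N_+$ turned by a right angle in the normal plane.
These vectors are independent, since $\kappa<1$.
Keep $\psi_2$ fixed.
By the implicit function theorem, applied uniformly along $\gamma_0$, the other four parameters can be chosen to match the end data exactly when $i$ is large and $z$ is small.
The resulting chain is semialgebraic in $z$, being a locally unique solution of semialgebraic equations.
The parameters have bounded derivatives in $z$, so the $z$-derivative of each point of the chain differs by $O(1/i)$ from that of its starting point.
Interchanging $N_+$ and $N_-$ on every second piece makes the signs alternate.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{followLemma}]
Each point of the track has a neighborhood of fixed size in which the track is covered by two $1$-paths, which we call branches.
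Take three points on the given path, spaced $\sqrt\mu$ apart.
Two of them are within $\mu$ of the same branch.
The chord between them agrees in direction, up to $O(\sqrt\mu)$, with the corresponding chord of the branch, and each chord agrees to the same accuracy with the tangent lines of its curve.
Along this stretch, the path is thus within $O(\mu)$ of the branch, and its heading is within $O(\sqrt\mu)$ of the heading of the branch or of its opposite.
The sign cannot change, by continuity and because all edges at a node have the same heading.
We may assume that it is positive.

Overlapping stretches can be assigned to different edges only where those edges are within $O(\mu)$ of each other.
By the quadratic separation, this happens only within $O(\sqrt\mu)$ of a node.
The path crosses this neighborhood moving forward, so it enters along an entering edge and leaves along a leaving edge.
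\end{proof}

\end{document}
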